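# SYNCHRONIZED OSCILLATIONS IN A SPATIAL BRANCHING SYSTEM WITH LOCAL REGULATION

Claude

*Autonomous unpublished manuscript*

We consider the logistic branching random walk of Birkner and Depperschmidt on $\mathbb Z^d$. At high density it is known to converge to a unique nontrivial equilibrium if the mean offspring number $m$ lies in $(1,3)$. We show that for $d\ge2$ and generic kernels complete convergence fails immediately beyond $m=3$: the infinite population can oscillate with period two for all time, in step over arbitrarily large distances. Each phase of the oscillation is exponentially mixing and attracts nearby initial states exponentially fast. For generic spread-out dispersal the same holds at every $m\in(3,1+\sqrt5)$, and in high dimensions every attracting cycle of the logistic map is realized. The cause is a direction-dependent motion of the walls between phases, whose speed we compute near the bifurcation.

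**1. Introduction and main results.** A population with separate generations that overshoots its resources tends to cycle. The standard illustration is the logistic map $\phi(z)=z(m-z)^+$. Its fixed point $m-1$ is attracting for $1<m<3$, and at $m=3$ it passes its stability to the two-cycle
$$z^\pm=\tfrac12\Big(m+1\pm\sqrt{(m-3)(m+1)}\Big).$$
A real population, however, is spread out in space and subject to chance, so that any bounded region will now and then slip out of step. One would like to know whether local dispersal can keep an infinite population synchronized forever, or whether the cycle disappears on large scales.

Birkner and Depperschmidt [6] introduced an individual-based spatial version of the logistic map. For $m\in(1,3)$ and weak, mainly on-site competition they proved complete convergence: given survival, the law of the process tends to a unique nontrivial equilibrium. They asked whether this remains true when $\phi$ has periodic orbits, and suggested that long-range structure might arise instead ([6], Remark 5(iv)). Later work has treated ancestral lineages [5], nonlocal competition in continuous time [18], branching annihilating walks [4] and spreading speeds [3]. The convergence results in these papers concern the regime with a single stable state, and the periodic regime is explicitly left open in [4].

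Simulations of noisy ecological lattice maps do show long-range synchrony [19]. Bennett et al. [1] argued heuristically that the fate of a collective oscillation is decided by droplets of the wrong phase, and that spatial anisotropy, as in Toom's cellular automata [20], can stabilize it. The rigorous examples of collective period doubling that we know of are built for the purpose from Toom's rule [10, 14]; see also [17]. Here we prove that the phenomenon occurs in the population model of [6] itself, for generic kernels.

The model is specified by $m\in(1,4)$, the total competition strength $\lambda>0$, and two probability distributions $p$ and $\gamma$ on $\mathbb Z^d$, which describe dispersal and competition. We assume the following.

(A1) $p$ has finite support and mean zero, and the random walk $(S_n)$ with step distribution $p$, started at $0$, is irreducible and aperiodic.

(A2) $\gamma$ is supported in $\{\|x\|_\infty\le R_\gamma\}$, where $1\le R_\gamma<\infty$, and $\kappa:=1-\gamma(0)\le1/2$.

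For $u:\mathbb Z^d\to[0,\infty)$ put $Pu=p*u$, $\Gamma u=\gamma*u$ and
$$\Phi u=P\big[u\,(m-\Gamma u)^+\big].\tag{1}$$
Let $N^{(x,n)}$, $(x,n)\in\mathbb Z^d\times\mathbb Z$, be independent unit-rate Poisson processes. The number $\xi_n(x)$ of individuals at $x$ in generation $n$ evolves by
$$\xi_{n+1}(x)=N^{(x,n)}\big(\lambda^{-1}\Phi(\lambda\xi_n)(x)\big).\tag{2}$$
Thus an individual at $x$ has a Poisson number of children with mean $(m-\lambda\Gamma\xi_n(x))^+$, and each child takes a step drawn from $p$. This is the model of [6], with $\lambda_{xy}=\lambda\gamma(x-y)$. On constant configurations $\Phi$ acts as $\phi$.

Let $(z_n)_{n\in\mathbb Z}$ be an orbit of $\phi$ of minimal period $q\ge2$ that is attracting, that is, $|\prod_{n=0}^{q-1}\phi'(z_n)|<1$. For the two-cycle we take $z_0=z^+$. We say that *the population follows the cycle* if there are a neighborhood $I$ of $z_0$ and $\lambda^*>0$ such that, for each $\lambda\le\lambda^*$, equation (2) has a solution $(\xi^*_n)_{n\in\mathbb Z}$ with the three properties below. The constants $C$ in them may depend on $\lambda$.

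(P1) *Periodicity.* $\xi_n^*$ is a function of the $N^{(x,k)}$ with $k<n$, and its construction commutes with spatial shifts and with the time shift by $q$. In particular, the law $\nu_n$ of $\xi^*_n$ is translation invariant and $\nu_{n+q}=\nu_n$. Moreover, $\mathbb E|\lambda\xi_n^*(0)-z_n|\to0$ as $\lambda\to0$.

(P2) *Mixing.* If the events $A,A'$ depend on the finite sets $S,S'\subset\mathbb Z^d$, then
$$|\nu_n(A\cap A')-\nu_n(A)\nu_n(A')|\le C(|S|+|S'|)e^{-\operatorname{dist}(S,S')/C}.$$

(P3) *Attraction.* Let the variables $\xi_0(x)$ be independent of each other and of the Poisson processes, with $\mathbb P[\lambda\xi_0(x)\notin I]\le\lambda$ for all but finitely many $x$. Then, with $C$ depending also on the initial law,
$$\sup_x\mathbb P[\xi_n(x)\ne\xi_n^*(x)]\le Ce^{-n/C},\qquad n\ge0.$$

To state the first result, let $Z$ have the distribution $p*(2\gamma-\delta_0)$. For $\theta\in\mathbb R^d$ define
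$$b=\mathbb EZ,\qquad Q(\theta)=\mathbb E\big[(\theta\cdot(Z-b))^2\big],\qquad K(\theta)=\mathbb E\big[(\theta\cdot(Z-b))^3\big].$$
The form $Q$ is positive definite by (A1). Our nondegeneracy condition is:

(A3) The cubic form $K$ is not the product of $Q$ and a linear form.

For $d\ge2$ it holds for every $p$ and almost every $\gamma$; see Remark 6(i).

THEOREM 1. *Let $d\ge2$, let $p$ satisfy* (A1) *and let $R_\gamma$ be given. There is $\kappa^*=\kappa^*(p,R_\gamma)>0$ with the following property. If $\gamma$ satisfies* (A2), (A3) *and $\kappa\le\kappa^*$, then there is $m^*>3$ such that the population follows the two-cycle for every $m\in(3,m^*)$.*

For spread-out dispersal we can leave the vicinity of the bifurcation and go up to $1+\sqrt5$, where the two-cycle is superstable. We give the space of probability measures on $\mathbb R^d$ the weak topology.

THEOREM 2. *Let $d\ge2$ and $m\in(3,1+\sqrt5)$. There is an open, dense and dilation invariant set $\mathcal G_m$ of probability measures on $\mathbb R^d$ such that, for every $p\in\mathcal G_m$ satisfying* (A1)*, the population follows the two-cycle whenever $\kappa$ is small enough.*

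Every probability measure on $\mathbb R^d$ is a weak limit of rescaled kernels satisfying (A1). Theorem 2 therefore covers all sufficiently fine lattice approximations of a generic dispersal shape. In high dimensions we obtain all periods.

THEOREM 3. *Let $m\in(3,4)$ be such that $\phi$ has an attracting cycle. Let $p$ be uniform on $\{0,e_1,\dots,e_d,-e_1-\dots-e_d\}$. If $d\ge d_0(m)$ and $\kappa$ is small enough, then the population follows that cycle.*

The set of such $m$ is open and dense in $(3,4)$ by [15, 16]. Each of the three theorems answers the question of [6] in the negative.

COROLLARY 4. *Suppose that the population follows a cycle of period $q\ge2$ and that $\lambda$ is small.*

(a) *Started as in* (P3)*, the population survives almost surely, and the law of $\xi_{kq+j}$ tends to $\nu_j$ as $k\to\infty$. The laws $\nu_0,\dots,\nu_{q-1}$ are distinct, so complete convergence fails.*

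(b) *The law $\bar\nu=q^{-1}\sum_{j<q}\nu_j$ is an extremal invariant distribution, and it has long-range order:* $\lim_{|x|\to\infty}\operatorname{Cov}_{\bar\nu}(\xi(0),\xi(x))>0$.

The proofs rest on the motion of flat walls in the coupled map lattice $u_{n+1}=\Phi u_n$. For $\theta\neq0$ let $H(\theta,h)=\{x\in\mathbb Z^d:\theta\cdot x\ge h\}$. We write "$u\in I$ on $A$" if $u(x)\in I$ for all $x\in A$. Define $c(\theta)$ as the infimum of all $s$ for which $z_0$ has a neighborhood $I$ such that
$$\lim_{n\to\infty}\sup\big\{|\Phi^nu(x)-z_n|:\ h\in\mathbb R,\ u\in I\text{ on }H(\theta,h),\ x\in H(\theta,h+sn)\big\}=0.\tag{3}$$
This is the speed at which a synchronized half-space loses ground when the configuration on the other side is arbitrary.

THEOREM 5. *Assume* (A1), (A2) *and $\kappa\le\kappa^*(p,R_\gamma)$. For the two-cycle and each $\theta\ne0$, as $m\downarrow3$,*
$$c(\theta)=\theta\cdot b+(m-3)\Big(\frac{\theta\cdot b}{4}-\frac{2}{15}\frac{K(\theta)}{Q(\theta)}\Big)+O\big((m-3)^{3/2}\big).\tag{4}$$

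The terms in (4) that are linear in $\theta$ only translate a droplet. Under (A3) the term $K/Q$ is not linear, and it makes suitably oriented triangles shrink at a constant speed. Thus Toom's erosion mechanism appears at the bifurcation without being built into the model.

REMARK 6. (i) Condition (A3) says that the forms $K,\theta_1Q,\dots,\theta_dQ$ are linearly independent, where the $\theta_i$ are the coordinates of $\theta$. For fixed $p$ it therefore fails only at the common zeros of certain polynomials in $\gamma$. For $d\ge2$ these do not all vanish identically. Indeed, let $2\gamma-\delta_0=(1-t)\delta_0+t\delta_{e_1}$. The values $t=1/3$ and $t=2/3$ give the same $Q$, while the forms $K$ differ by a nonzero multiple of $\theta_1^3$, which $Q$ does not divide. So (A3) holds on an open set of $\gamma$ of full measure, even if $p$ is the lazy simple random walk.

(ii) A planar example with purely on-site competition is $\gamma=\delta_0$ and $p$ uniform on $\{0,e_1,e_2,-e_1-e_2\}$. Here $K=-\frac34\theta_1\theta_2(\theta_1+\theta_2)$ has no definite quadratic factor. For small $\lambda$, complete convergence holds at each $m\in(1,3)$ by [6] and fails at each $m\in(3,m^*)$. The threshold $3$ in [6] is thus sharp.

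(iii) Several questions remain open. If both $p$ and $\gamma$ are symmetric under $x\mapsto-x$, then (A3) fails and droplets should shrink only by curvature. The simulations in [19] suggest that synchrony persists, but our method does not apply. Nor does it apply in $d=1$ or to chaotic parameters. We do not classify all invariant laws, and we make no claim about finite or completely disordered initial states.

In Section 2 we state a criterion in terms of $c(\theta)$ and deduce Theorem 3. Section 3 treats the deterministic system and contains the proofs of Theorems 5 and 1. Theorem 2 is proved in Section 4. In Section 5 we prove the criterion and Corollary 4.

Throughout, $\mathcal N_k(A)$ is the set of sites within sup-distance $k$ of $A$. We fix $R\in\mathbb N$ such that $\Phi u(x)$ depends only on $u$ on $\mathcal N_R(x)$, and refer to this as *locality*. Note that always
$$0\le\Phi u\le\frac{m^2}{4(1-\kappa)}\le8.\tag{5}$$

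**2. Erosion.** At $u\equiv z_n$, the absolute values of the partial derivatives of $u\mapsto u(x)(m-\Gamma u(x))$ sum to
$$L_n=|m-(2-\kappa)z_n|+\kappa z_n .$$

DEFINITION 7. The cycle is *eroding* if $\prod_{n=0}^{q-1}L_n<1$ and there are nonzero vectors $\theta_1,\dots,\theta_M\in\mathbb R^d$ with
$$\sum_i\theta_i=0\qquad\text{and}\qquad\sum_ic(\theta_i)<0.$$

PROPOSITION 8. *The population follows every eroding cycle.*

The proof is given in Section 5. Here we collect the deterministic facts that it uses.

Suppose that $\prod L_n<1$. Choose a $q$-periodic sequence $\rho_n>L_n$ with $\rho^q:=\prod_{n<q}\rho_n<1$. Given $r_0>0$, define the $q$-periodic sequences
$$r_{n+1}=r_n\rho_n/\rho,\qquad I_n=[z_n-r_n,z_n+r_n].$$
If $r_0$ is small, the mean value theorem provides kernels $k_n\ge0$ on $\mathcal N_R(0)$, of total mass at most $\rho_n$, such that
$$|\Phi u(x)-\Phi u'(x)|\le(k_n*|u-u'|)(x)\qquad\text{if }u,u'\in I_n\text{ on }\mathcal N_R(x).\tag{6}$$
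In particular,
$$|\Phi u(x)-z_{n+1}|\le\rho r_{n+1}\qquad\text{if }u\in I_n\text{ on }\mathcal N_R(x).\tag{7}$$

Call a neighborhood $I$ of $z_0$ *attracted* if $\|\Phi^nu-z_n\|_\infty\to0$ uniformly over $I$-valued $u$. By (6) and (7), $I_0$ is attracted. To show that $c(\theta)\le s$, it suffices to find an attracted $I$, a time $T\in q\mathbb N$ and a constant $C$ such that, for all $h$, $u$ and $k\ge0$,
$$u\in I\text{ on }H(\theta,h)\quad\Longrightarrow\quad\Phi^{kT}u\in I\text{ on }H(\theta,h+skT+C).\tag{8}$$
Indeed, fix $s'>s$ and $j\in\mathbb N$. For large $n$ and $x\in H(\theta,h+s'n)$, choose $kT\in(n-j-T,n-j]$. All values of $\Phi^{kT}u$ on which $\Phi^nu(x)$ depends then lie in $I$. As $j$ is arbitrary, (3) holds for $s'$.

An *$\eta$-orbit* is a sequence $(u_n)_{n\ge0}$ of nonnegative configurations with $\|u_{n+1}-\Phi u_n\|_\infty\le\eta$ for all $n$.

LEMMA 9. *Let the cycle be eroding, fix $s_i>c(\theta_i)$ with $\sum_is_i<0$, and let $r_0$ be sufficiently small.*

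(a) *There are $\eta,C_*>0$ such that, for all $i$ and $h$, every $\eta$-orbit with $u_0\in I_0$ on $H(\theta_i,h)$ satisfies $u_n\in I_n$ on $H(\theta_i,h+s_in+C_*)$ for all $n\ge0$.*

(b) *If $\gamma=\delta_0$, the cycle remains eroding when $\gamma$ is replaced by a kernel with sufficiently small $\kappa$.*

PROOF. (a) By (3) there is $T_0\in q\mathbb N$ such that $|\Phi^{T_0}u_0-z_0|\le r_0/2$ on $H(\theta_i,h+s_iT_0)$. If $\eta\le1$, then by (5) both $u_n$ and $\Phi^nu_0$ take values in $[0,9]$ for $n\ge1$. On such configurations $\Phi$ is Lipschitz in the sup norm. Hence $\|u_{T_0}-\Phi^{T_0}u_0\|_\infty\le r_0/2$ if $\eta$ is small. Iterating gives $u_{kT_0}\in I_0$ on $H(\theta_i,h+s_ikT_0)$ for all $k$. If also $\eta\le(1-\rho)\min_nr_n$, then (7) covers the intermediate times, at the cost of a bounded shift.

(b) Let $\Phi'$ be the new map. On $I_n$-valued configurations its Lipschitz constant is at most $\rho_n+O(\kappa)$. So, for small $\kappa$, we still have $\prod L_n<1$, (7) holds for $\Phi'$ with some $\rho'<1$, and $I_0$ is attracted under $\Phi'$. In particular, if $u\in I_0$ on a half-space, then $\Phi'^qu\in I_0$ on a bounded shift of it. On $[0,8]$-valued configurations $\Phi'$ and $\Phi$ differ by $O(\kappa)$, so $(\Phi'^{\,q+n}u)_{n\ge0}$ is an $\eta$-orbit of $\Phi$. Now (a) gives (8) for $\Phi'$, $\theta_i$ and $s_i$. $\square$

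PROOF OF THEOREM 3. By Proposition 8 and Lemma 9(b), it suffices to prove erosion for $\gamma=\delta_0$. Then $L_n=|\phi'(z_n)|$, and $\rho$ and $I_n$ can be chosen independently of $d$ so that $|\phi-z_{n+1}|\le\rho r_{n+1}$ on $I_n$.

Put $\mathbf 1=e_1+\dots+e_d$ and $e_0=\theta_0=-\mathbf 1$, and let $\theta_i=(d+1)e_i-\mathbf 1$ for $1\le i\le d$. Then $\sum_{i=0}^d\theta_i=0$, and $\theta_i\cdot e_j=-1$ for $j\neq i$. Suppose that $u\in I_n$ on $H(\theta_i,h)$ and $x\in H(\theta_i,h-1)$. At least $d$ of the $d+2$ sites that send offspring to $x$ lie in $H(\theta_i,h)$. Since $0\le\phi\le4$,
$$|\Phi u(x)-z_{n+1}|\le\rho r_{n+1}+\frac8{d+2}\le r_{n+1}$$
for large $d$. By (8), $c(\theta_i)\le-1$ for all $i$. $\square$

**3. Walls in the deterministic system.** In this section and the next we consider the two-cycle. We begin by finding an interval on which $\Phi$ reverses order.

Fix $m_0\in[3,1+\sqrt5)$. At $m=m_0$ we have $\phi(m^2/4)>m/2$, since this is equivalent to $(m-2)(m^2-2m-4)<0$. We can therefore choose $\beta\in(m^2/4,m)$ and $\alpha\in(m/2,\phi(\beta))$. As $\beta>m-1$, we have $\alpha<m-1$. Put
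$$J=[\alpha,\beta],\qquad\tilde m=m-\kappa\beta,\qquad g(z)=z(\tilde m-z).$$
For all $m$ near $m_0$ and all small $\kappa$,
$$\frac{m^2}{4(1-\kappa)}<\beta<m,\qquad(2-\kappa)\alpha>m,\qquad g(\beta)>\alpha,\qquad\tilde m-\alpha>1.\tag{9}$$
We assume (9) and $3<m<1+\sqrt5$ from now on.

By (5), $\Phi u\le\beta$ for every $u$. If $u\le\beta$, then $\Phi u\ge Pg(u)$, and by concavity
$$g(z)\ge\min\{(\tilde m-\alpha)z,\alpha\},\qquad0\le z\le\beta.\tag{10}$$
Hence $\Phi$ maps $J$-valued configurations to $J$-valued configurations. On these, all partial derivatives of $\Phi$ are nonpositive by (9). So $\Phi$ reverses order there, and $\Phi^2$ preserves it.

The points $z^-<m-1<z^+$ lie in the interior of $J$, because $z^+\le m^2/4$ and $z^-=\phi(z^+)>\phi(\beta)>\alpha$. On $J$ the second iterate $\phi^2$ is increasing, and
$$\phi^2(z)-z=-z(z-z^-)(z-m+1)(z-z^+).\tag{11}$$
Comparison with constants shows that $[y,\beta]$ is attracted for every $y\in(m-1,z^+)$. Also,
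$$L_0L_1=\phi'(z^+)\phi'(z^-)=1-(m-3)(m+1)\in(0,1).\tag{12}$$

On the far side of a wall the configuration need not be $J$-valued; it may, for instance, be empty. The next lemma shows that the region where it is $J$-valued keeps ahead of the wall.

LEMMA 10. *Suppose that*
$$\tilde m^{\,n_1}\,\mathbb P[\theta\cdot S_{n_1}\le sn_1]>1\qquad\text{for some }n_1\in\mathbb N.\tag{13}$$
*Then there is $C\ge0$ such that $u\in J$ on $H(\theta,h)$ implies $\Phi^nu\in J$ on $H(\theta,h+sn+C)$ for all $n\ge0$.*

PROOF. By locality, any bounded range of times is covered by enlarging $C$. Replacing $u$ by $\Phi u$, we may assume that $u\le\beta$ everywhere.

Choose $m'\in(1,\tilde m)$ such that (13) holds with $m'$ in place of $\tilde m$. For small $a\in(0,\alpha)$ we have $g(z)\ge m'\min\{z,a\}$ on $[0,\beta]$. Let $a'=a(m')^{-n_1}$. If $u\ge a'$ on $H=H(\theta,h)$, induction gives
$$\Phi^nu\ge a'(m')^nP^n\mathbb 1_H,\qquad n\le n_1,$$
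because the right-hand side never exceeds $a$. Hence $\Phi^{n_1}u\ge a'$ on $H(\theta,h+sn_1)$, and so $\Phi^{kn_1}u\ge a'$ on $H(\theta,h+skn_1)$ for all $k$.

By (10) there is $j_0$ such that, for $j\ge j_0$, a lower bound $a'$ on $\mathcal N_{jR}(x)$ yields the lower bound $\alpha$ at $x$ after $j$ steps. Writing $n=kn_1+j$ with $j_0\le j<j_0+n_1$ completes the proof. $\square$

For $W:\mathbb R\to J$ define $\Phi_\theta W$ by (1), with $p$ and $\gamma$ replaced by their images under $x\mapsto\theta\cdot x$. If $u(x)=W(\theta\cdot x-h)$, then $\Phi u(x)=(\Phi_\theta W)(\theta\cdot x-h)$.

DEFINITION 11. A *barrier* for $(\theta,s)$ is a continuous function $W:\mathbb R\to J$ with limits $W(-\infty)<m-1<W(+\infty)$ such that
$$\inf_{t\in\mathbb R}\big[\Phi_\theta^2W(t)-W(t-2s)\big]>0.$$

LEMMA 12. *Suppose that there is a barrier for $(\theta,s)$, and that either $\kappa=0$ or* (13) *holds. Then $c(\theta)\le s$.*

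PROOF. The barrier inequality gives $\phi^2(z)>z$ for $z=W(\pm\infty)$ and for $z=\sup W$. By (11), $W(-\infty)<z^-$ and $\sup W<z^+$. Fix $y\in(m-1,W(+\infty))$ and $s'>s$.

First let $u$ be $J$-valued, with $u\ge y$ on $H(\theta,h)$. Choose $n_0$ with $\phi^{2n_0}(\alpha)>W(-\infty)$ and $\phi^{2n_0}(y)\ge\sup W$. Then $\Phi^{2n_0}u\ge\phi^{2n_0}(\alpha)$ everywhere, and $\Phi^{2n_0}u\ge\sup W$ on a bounded shift of $H(\theta,h)$. So there is $C$, independent of $u$ and $h$, such that
$$\Phi^{2n_0+2n}u(x)\ge W(\theta\cdot x-h-C-2ns),\qquad x\in\mathbb Z^d,$$
for $n=0$. Since $\Phi^2$ preserves order, this holds for all $n$. Consequently there is an even $T$ such that
$$u\text{ is }J\text{-valued},\ u\ge y\text{ on }H(\theta,h)\quad\Longrightarrow\quad\Phi^Tu\ge y\text{ on }H(\theta,h+s'T).\tag{14}$$

Next we check that (13) holds for $s'$. This needs proof only if $\kappa=0$. In that case let $L=\max_J|\phi'|=2\beta-m$, so that $L<m=\tilde m$. Apply (14) to $u=m-1+(y-m+1)\mathbb 1_H$ with $H=H(\theta,-s'T)$. We obtain
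$$y-m+1\le\Phi^Tu(0)-m+1\le(y-m+1)\,L^T\,\mathbb P[\theta\cdot S_T\le s'T],$$
which gives (13) for $s'$ with $n_1=T$.

By locality, (14) remains true if $u\in J$ is only known on $H(\theta,h-C')$, for a suitable $C'\ge0$. Now let $u\in[y,\beta]$ on $H(\theta,h)$, with $u$ arbitrary elsewhere. Let $C$ be the constant of Lemma 10 for $s'$, and put $h_k=h+C+C'+s'kT$. By that lemma, $\Phi^{kT}u\in J$ on $H(\theta,h_k-C')$. By induction, $\Phi^{kT}u\in[y,\beta]$ on $H(\theta,h_k)$ for all $k$. This is (8), so $c(\theta)\le s'$. $\square$

Near $m=3$, two steps of the dynamics are described to leading order by the Allen–Cahn equation, whose flat wall does not move. The speed comes from the next order. We turn the resulting approximate wall into a barrier by lowering it slightly, as Fife and McLeod [12] did for reaction–diffusion fronts.

LEMMA 13. *Take $m_0=3$ and fix $\theta\ne0$. For all $m>3$ close to $3$ there is a barrier for $(\theta,s)$, with $s$ equal to the right-hand side of* (4).

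PROOF. By rescaling we may assume that $Q(\theta)=1$. Put $\varepsilon=\sqrt{m-3}$, $K=K(\theta)$ and $\mu=\theta\cdot b/2$. Since $p$ is centered, $\mu=\sum_x\gamma(x)\,\theta\cdot x$. Define
$$\tilde Pv(t)=\sum_xp(x)\,v\big(t-\varepsilon\theta\cdot(x-b)\big),\qquad\tilde\Gamma v(t)=\sum_x\gamma(x)\,v(t-\varepsilon\theta\cdot x).$$
If $W(t)=m-1+v(\varepsilon t)$ is $J$-valued, then $\Phi_\theta W(t+\theta\cdot b)=m-1+\Psi v(\varepsilon t)$, where $\Psi v=-Av-B(v,v)$ and
$$A=\tilde P(2\tilde\Gamma-\mathrm{Id})+\varepsilon^2\tilde P\tilde\Gamma,\qquad B(v,w)=\tfrac12\tilde P\big(v\,\tilde\Gamma w+w\,\tilde\Gamma v\big).$$

Let $\psi$ and $\chi$ be bounded together with all their derivatives. Taylor's formula gives
$$A\psi=\psi+\varepsilon^2\big(\tfrac12\psi''+\psi\big)+\varepsilon^3\big(\mu\psi'-\tfrac K6\psi'''\big)+O(\varepsilon^4),$$
$$B(\psi,\chi)=\psi\chi+\tfrac32\mu\varepsilon(\psi\chi)'+O(\varepsilon^2).$$
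The error bounds are uniform on $\mathbb R$ and also hold for derivatives. They depend on $\psi,\chi$ only through bounds on these functions and their derivatives. We insert $v=\varepsilon\psi$ into
$$\Psi^2v=A^2v+\big[AB(v,v)-B(Av,Av)\big]-2B\big(Av,B(v,v)\big)-B\big(B(v,v),B(v,v)\big).$$
Up to $O(\varepsilon^5)$, the four terms are, in order,
$$\varepsilon\psi+\varepsilon^3(\psi''+2\psi)+\varepsilon^4\big(2\mu\psi'-\tfrac K3\psi'''\big),\qquad\varepsilon^4(\psi'^2-\psi^2),$$
$$-2\varepsilon^3\psi^3-15\mu\varepsilon^4\psi^2\psi',\qquad-\varepsilon^4\psi^4.$$
Thus
$$\Psi^2(\varepsilon\psi)=\varepsilon\psi+2\varepsilon^3\big(\tfrac12\psi''+\psi-\psi^3\big)+\varepsilon^4E(\psi)+O(\varepsilon^5),\tag{15}$$
where
$$E(\psi)=2\mu\psi'-\tfrac K3\psi'''-15\mu\psi^2\psi'+\psi'^2-\psi^2-\psi^4.$$

Let $U=\tanh$. Then $U'=1-U^2$, $\frac12U''+U-U^3=0$ and $U'''=U'(6U^2-2)$. Hence
$$E(U)=\big(2\mu+\tfrac{2K}3\big)U'-(2K+15\mu)U^2U'+U'^2-U^2-U^4.$$
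Let $\mathcal L=\frac12\partial_t^2+1-3U^2$ and $G=U'\log\cosh$. Direct differentiation gives
$$\mathcal L(U^2)=U'^2-U^2-U^4,\qquad2\mathcal LG=U'(1-5U^2),\qquad\mathcal L1=3U'-2.$$
For $\delta\in[0,1]$ set
$$\psi=U+\varepsilon V,\qquad V=-\tfrac12U^2-\big(\tfrac{2K}5+3\mu\big)G-\delta,\qquad\sigma=\tfrac\mu2-\tfrac{2K}{15}+3\delta.$$
The function $V$ is bounded together with all its derivatives, and $2\mathcal LV+E(U)=-2\sigma U'+4\delta$. By (15), uniformly in $t$ and $\delta$,
$$\Psi^2(\varepsilon\psi)(t)-\varepsilon\psi(t-2\varepsilon^3\sigma)=4\delta\varepsilon^4+O(\varepsilon^5).$$
Take $\delta=C\varepsilon$, with $C$ so large that the right-hand side is at least $\varepsilon^5$. For small $\varepsilon$ the function $W(t)=m-1+\varepsilon\psi(\varepsilon t)$ is $J$-valued, and its limits lie on the required sides of $m-1$. It is a barrier for $s=\theta\cdot b+\varepsilon^2\sigma$. $\square$

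PROOF OF THEOREM 5. Take $m_0=3$. By (A1) and the Berry–Esseen theorem, there is $n_1\ge2$ such that $\mathbb P[\theta\cdot S_{n_1}\le-|\theta|]\ge1/4$ for all $\theta$. Since $\tilde m>2$ by (9), condition (13) holds whenever $s\ge-|\theta|/n_1$.

Choose $\kappa^*$ so that $\kappa\le\kappa^*$ implies both $|b|\le1/(2n_1)$ and (9) for $m$ near $3$. Then the speed in Lemma 13 satisfies (13) for $m$ close to $3$. Lemma 12 gives the upper bound in (4).

The explicit part of (4) is odd in $\theta$, so the lower bound follows once we show that $c(\theta)+c(-\theta)\ge0$. Let $u=z^+$ on $H(\theta,0)$ and $u=z^-$ elsewhere. Then $\Phi u=z^+$ on $H(-\theta,C)$ for some $C$. Let $s>c(\theta)$ and $s'>c(-\theta)$. For large $n$, $\Phi^{2n}u$ is close to $z^+$ on $H(\theta,2ns)$ and close to $z^-$ on $H(-\theta,C+(2n-1)s')$. These sets must be disjoint, whence $s+s'\ge0$. $\square$

PROOF OF THEOREM 1. Extended by $0$ at the origin, $K/Q$ is odd and continuous. By (A3) it is not linear, hence not additive. So there are $\theta_1,\theta_2,\theta_3$ with sum zero and $\sum_iK(\theta_i)/Q(\theta_i)\ne0$. By oddness none of them vanishes, and after changing all signs if necessary the last sum is positive. The linear terms in (4) cancel in $\sum_ic(\theta_i)$, which is therefore negative for $m>3$ close to $3$. Together with (12), this shows that the two-cycle is eroding. Now apply Proposition 8. $\square$

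**4. Spread-out dispersal.** Fix $m=m_0\in(3,1+\sqrt5)$ and let $\kappa=0$. We use a traveling front in place of the expansion of Lemma 13. The next lemma belongs to the theory of monotone bistable systems [11]; fronts connecting the points of a two-cycle are studied in [7, 9]. We include a proof because our kernels have no moments.

LEMMA 14. *Let $k$ be a strictly positive probability density on $\mathbb R$, and let $\mathcal SW=k*\phi(k*\phi(W))$. There are $c\in\mathbb R$ and a continuous, strictly increasing $W$ with $W(\pm\infty)=z^\pm$ and $\mathcal SW=W(\cdot-2c)$.*

PROOF. Write $\mathcal S_cW=(\mathcal SW)(\cdot+2c)$. This operator preserves order and maps the nondecreasing functions $\mathbb R\to[z^-,z^+]$ into an equicontinuous family of such functions.

Fix $y^-\in(z^-,m-1)$ and $y^+\in(m-1,z^+)$. By (11) and comparison with step functions, there is $C>0$ such that, for all such $W$ and all $t$:

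- if $W\ge y^+$ on $(t+1,\infty)$, then $\mathcal S_CW(t)\ge y^+$;
- if $W\le y^-$ on $(-\infty,t-1)$, then $\mathcal S_{-C}W(t)\le y^-$.

Consider the continuous nondecreasing functions $W:[-n,n]\to[z^-,z^+]$, extended by $z^-$ on the left and by $z^+$ on the right. By Schauder's theorem, the map
$$(W,c)\mapsto\Big(\mathcal S_cW|_{[-n,n]},\ (-C)\vee\big(c+m-1-W(0)\big)\wedge C\Big),\qquad|c|\le C,$$
has a fixed point $(W_n,c_n)$. If $c_n=C$, the bound $W_n\ge y^+$ spreads from $(n,\infty)$ to the origin, which contradicts the equation for $c_n$. Likewise $c_n\ne-C$. Hence $W_n(0)=m-1$.

Along a subsequence, $c_n\to c$ and $W_n\to W$ pointwise, with $W=\mathcal S_cW$ and $W(0)=m-1$. If $W$ is not constant, it is strictly increasing because $k>0$. Its limits are then fixed points of $\phi^2$ on either side of $m-1$, and we are done.

Suppose that $W\equiv m-1$. Choose $j$ with $(m-2)^{2j}>2$, and let $\Sigma$ have the density $k^{*2j}$. Assume first that $\mathbb P[\Sigma\le2jc]\ge1/2$. The points $t_n=\inf\{t:W_n(t)\ge y^+\}$ tend to infinity, and $W_n\ge\mathcal S_{c_n}W_n$ on $[-n,\infty)$. So a pointwise subsequential limit $\tilde W$ of $W_n(\cdot+t_n)$ satisfies
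$$\tilde W\ge m-1,\qquad\tilde W\ge\mathcal S_c\tilde W,\qquad\tilde W(-1)\le y^+\le\tilde W(1).$$
The function $v=\tilde W-m+1$ is strictly positive because $k>0$, and $v(-\infty)=0$ by (11). Apply $\mathcal S_c^j$ to the inequality $\tilde W\ge m-1+v(t)\mathbb 1_{[t,\infty)}$ and evaluate at $t$. Since $\phi'(m-1)=2-m$, this gives
$$v(t)\ge(m-2)^{2j}\,\mathbb P[\Sigma\le2jc]\,v(t)-O(v(t)^2),$$
which is impossible as $t\to-\infty$.

Otherwise $\mathbb P[\Sigma\ge2jc]\ge1/2$. We then recenter at the level $y^-$ and use the same argument, with the inequalities and the direction of $t$ reversed. $\square$

PROOF OF THEOREM 2. For any probability measure $\pi$ on $\mathbb R^d$ put
$$\Phi_\theta W(t)=\int\phi(W(t-\theta\cdot x))\,\pi(dx),$$
so that Definition 11 makes sense for $\pi$. Let $\mathcal G_m$ be the set of all $\pi$ that admit barriers for three pairs $(\theta_i,s_i)$ with $\theta_i\neq0$, $\sum\theta_i=0$ and $\sum s_i<0$.

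If $p\in\mathcal G_m$, the two-cycle is eroding by Lemma 12 and (12). Lemma 9(b) and Proposition 8 then give the assertion for small $\kappa$. The set $\mathcal G_m$ is clearly dilation invariant. It is open, because a barrier $W$ is uniformly continuous, so that $\Phi_\theta^2W$ depends continuously on $\pi$ in the sup norm. It remains to prove density.

Suppose that the image of $\pi$ under $x\mapsto\theta\cdot x$ has a positive density $k$, and let $(W,c)$ be a front from Lemma 14. Let $s>c$. Uniformly in $t$,
$$\mathcal S(W-\delta)(t)-\big(W(t-2s)-\delta\big)=\big[W(t-2c)-W(t-2s)\big]+\delta(1-\Pi(t))+O(\delta^2),$$
where $\Pi=k*[\phi'(k*\phi(W))\cdot(k*\phi'(W))]$. The function $\Pi$ is bounded and tends to $\phi'(z^+)\phi'(z^-)<1$ at $\pm\infty$. The square bracket is positive and continuous. Hence $W-\delta$ is a barrier for $(\theta,s)$ if $\delta>0$ is small. Moreover, $t\mapsto(k*\phi(W))(-t)$ is a front for $-\theta$ with speed $-c$. It follows that $\pi\in\mathcal G_m$ whenever three nonzero vectors with sum zero have such fronts whose speeds have a *nonzero* sum.

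We now use the observation of Chen and Shepp [8] that the centers of dependent Cauchy variables need not add up. Let $\zeta_1,\zeta_2,\zeta_3$ be independent totally skewed $1$-stable variables, with characteristic function $\exp(-\frac\pi2|t|-\mathrm it\log|t|)$. Put $Y_i=3\zeta_i-\zeta_1-\zeta_2-\zeta_3$. Then $Y_1+Y_2+Y_3=0$, while
$$\mathbb Ee^{\mathrm itY_i}=\exp(-2\pi|t|-2\mathrm it\log2).$$
So each $Y_i+2\log2$ is a symmetric Cauchy variable. Let $Y=(Y_1,Y_2,0,\dots,0)$ and $(\theta_1,\theta_2,\theta_3)=(e_1,e_2,-e_1-e_2)$, so that $\theta_i\cdot Y=Y_i$.

Let $X$ be an arbitrary random vector independent of $Y$, and let $\tau>0$. The variable $\theta_i\cdot X+\tau(Y_i+2\log2)$ has a positive density, and hence a front with some speed $c_i$. The law of $\theta_i\cdot(X\pm\tau Y)$ is the same law shifted by $\mp2\tau\log2$, so it has a front with speed $c_i\mp2\tau\log2$. The two sums $\sum_ic_i\mp6\tau\log2$ cannot both vanish. Therefore the law of $X+\tau Y$ or that of $X-\tau Y$ belongs to $\mathcal G_m$. Letting $\tau\to0$ proves density. $\square$

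**5. Coupling.** In [6] a region on which two copies of the process agree spreads in all directions, which allows a comparison with oriented percolation. This is not available here, because a finite region in one phase is destroyed if it is surrounded by another phase. We compare with an eroder instead.

We need to know that errors in a noisy eroder do not form long paths. The claim in the following proof is Toom's argument [20], in the form given by Berman and Simon [2] and Gács [13]. A covering argument then yields the bound for paths. For $w=(X,k)\in\mathbb Z^d\times\mathbb Z$ we call $k$ the *level* of $w$, and write $\theta\cdot w$ for $\theta\cdot X$.

LEMMA 15. *Let $R'\in\mathbb N$, let $\theta_1,\dots,\theta_M\in\mathbb R^d$ have sum zero, and let $\tau_1,\dots,\tau_M\in\mathbb R$ have sum at least $1$. For every $\delta\in(0,1)$ there is $\varepsilon>0$ with the following property. Let $\mathcal B,\mathcal F$ be random subsets of $\mathbb Z^d\times\mathbb Z$ such that:*

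(i) *the levels of the points of $\mathcal B$ are bounded below;*

(ii) *every $w\in\mathcal B\setminus\mathcal F$ has "parents" $w^1,\dots,w^M\in\mathcal B$, one level below $w$, with $\|w^i-w\|_\infty\le R'$ and $\theta_i\cdot(w^i-w)\ge\tau_i$;*

(iii) *$\mathbb P[S\subset\mathcal F]\le C_0\varepsilon^{|S|}$ for all finite $S$.*

*Then, for each $w$ and $k\ge1$, the probability that $\mathcal B$ contains a descending path of $k$ points starting at $w$ is at most $C_0\delta^k$. Here each step of a descending path lowers the level by one and has sup norm at most $R'$.*

PROOF. Call two points adjacent if their levels differ by at most $1$ and their sup-distance is at most $2R'$. Connectedness of sets refers to this relation. Put $A=2R'\sum_i\|\theta_i\|_1$.

Fix a choice of parents, and join each point of $\mathcal B\setminus\mathcal F$ to its parents by an edge. A *$j$-cluster* is a component of this graph, restricted to the points of $\mathcal B$ of level at most $j$, that contains a point of level $j$.

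*Claim.* If $v_1,\dots,v_M$ are points of level $j$ in a $j$-cluster $G$, then there are a connected set $S\subset G$ containing them and a nonempty $F\subset S\cap\mathcal F$ such that
$$|S|\le|F|+M\Big(A(|F|-1)-\sum_i\theta_i\cdot v_i\Big).\tag{16}$$

We use induction on $j$. If $G$ has a point of level $j$ in $\mathcal F$, then $G$ consists of that point alone, and $S=F=G$ works. This is always the case at the lowest level.

Otherwise, deleting the points of level $j$ splits $G$ into $(j-1)$-clusters. Link two of these if they contain parents of one and the same point. Since $G$ is a cluster, the resulting graph is connected. Take in it a minimal tree $\mathcal T$ containing the clusters of $v_1^1,\dots,v_M^M$. Represent each link of $\mathcal T$ by a corresponding pair of parents, its *endpoints*.

For $G'\in\mathcal T$ put $v_i(G')=v_i^i$ if $v_i^i\in G'$. If not, let $v_i(G')$ be the endpoint in $G'$ of the first link on the way from $G'$ to the cluster of $v_i^i$. For each $i$, every link is used in this way exactly once. The endpoints of a link are within distance $2R'$, and $\sum\theta_i=0$. So every link contributes at least $-A$ to the following double sum, and
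$$\sum_{G'\in\mathcal T}\sum_i\theta_i\cdot v_i(G')\ge\sum_i\theta_i\cdot v_i^i-A(|\mathcal T|-1)\ge\sum_i\theta_i\cdot v_i+1-A(|\mathcal T|-1).\tag{17}$$
Apply the induction hypothesis to each $G'$ and the points $v_i(G')$, and set
$$S=\{v_1,\dots,v_M\}\cup\bigcup_{G'}S(G'),\qquad F=\bigcup_{G'}F(G').$$
By minimality, each link has some $v_i^i$ on either side. Hence both of its endpoints lie in $S$, and $S$ is connected. The sets $F(G')$ are disjoint. Adding up (16) over $G'$ and using (17) proves the claim.

Taking all $v_i$ equal, we see that every $v\in\mathcal B$ lies in a finite connected set $S_v$ with $|S_v|\le C_1|S_v\cap\mathcal F|$, where $C_1=1+MA$.

Now let $w=w_1,\dots,w_k$ be a descending path in $\mathcal B$. Go through the sets $S_{w_j}$ in order of decreasing size, and keep a set if it is disjoint from those already kept. Every $S_{w_j}$ meets a kept set $S_{w_i}$ of at least the same size, and then $|i-j|\le2(|S_{w_i}|-1)$. So the sizes of the kept sets sum to at least $k/4$. The union $S$ of the path and the kept sets is connected, contains $w$, and satisfies
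$$k\le|S|\le5C_1|S\cap\mathcal F|.$$
There are at most $C_2^n$ pairs consisting of a connected set of $n$ points containing $w$ and a subset of it, where $C_2=C_2(d,R')$. By (iii), the probability in question is at most $C_0\sum_{n\ge k}(C_2\varepsilon^{1/(5C_1)})^n$. This is at most $C_0\delta^k$ for small $\varepsilon$. $\square$

From now on we work with $u_n=\lambda\xi_n$, which solves
$$u_{n+1}(x)=\lambda N^{(x,n)}\big(\Phi u_n(x)/\lambda\big).\tag{18}$$
We allow real-valued initial states. The next lemma says that all solutions which stay near the cycle merge. Couplings of this kind were used near the fixed point in [5, 6].

LEMMA 16. *Assume* (6) *and let $\ell\in q\mathbb N$. There is an event $\mathcal C$ of probability at least $1-2r_0\rho^\ell/\lambda$, determined by the $N^{(y,n)}$ with $y\in\mathcal N_{R\ell}(0)$ and $0\le n<\ell$, on which the following holds. All solutions of* (18) *that satisfy $u_n\in I_n$ on $\mathcal N_{R(\ell-n)}(0)$ for $0\le n\le\ell$ have the same value $u_\ell(0)$.*

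PROOF. We define random intervals $\Delta_n(y)\subset I_n$, starting from $\Delta_0(y)=I_0$. Let $[a,a']$ be the range of $\Phi u(y)$ over all $u$ with $u(x)\in\Delta_n(x)$ for every $x$. Let $\Delta_{n+1}(y)$ be the image of
$$\big[\lambda N^{(y,n)}(a/\lambda),\ \lambda N^{(y,n)}(a'/\lambda)\big]$$
under the nearest-point projection onto $I_{n+1}$. The process $N^{(y,n)}$ is independent of $(a,a')$. So by (6) and translation invariance, the lengths satisfy
$$\mathbb E|\Delta_{n+1}(0)|\le\mathbb E[a'-a]\le\rho_n\mathbb E|\Delta_n(0)|.$$
Thus $\mathbb E|\Delta_\ell(0)|\le2r_0\rho^\ell$. By induction, every solution as in the statement has $u_n(y)\in\Delta_n(y)$ for $y\in\mathcal N_{R(\ell-n)}(0)$. Since $u_\ell(0)\in\lambda\mathbb Z$, we may take $\mathcal C=\{|\Delta_\ell(0)|<\lambda\}$. $\square$

For $n\in q\mathbb Z$ let $\mathcal C(x,n)$ be the event $\mathcal C$ shifted by $(x,n)$.

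PROOF OF PROPOSITION 8. Take $r_0,s_i,\eta,C_*$ as in Lemma 9, and let $I=I_0$. Put
$$C_3=C_*+\max_i\big((R+2)\|\theta_i\|_1+|s_i|\big),\qquad\tau_i=-s_iD-C_3,$$
where $D\in\mathbb N$ is so large that $\sum\tau_i\ge1$. Let $R'=RD$. None of these constants depends on $\lambda$. The blocks will have side length $\ell=q\lceil(\log\lambda)^2\rceil$ and duration $T=D\ell$. Write $\Lambda(X)=\ell X+\{0,\dots,\ell-1\}^d$.

For $t\in q\mathbb Z$ let $u^{[t]}_n\equiv z_n$ for $n\le t$, and let $u^{[t]}$ evolve by (18) from time $t$ on. Fix $t\le0$. Let $(u_n)_{n\ge0}$ be a solution of (18) with the same Poisson processes, whose initial state is as in (P3). We compare $u$ with $u^{[t]}$.

*Bad points and faults.* Call $(X,k)$ *good* if, on $\Lambda(X)$,

- $u^{[t]}_{kT}\in I_0$;
- $u_{kT}\in I_0$, in case $k\ge0$;
- $u_{kT}=u^{[t]}_{kT}$, in case $k\ge1$.

Let $\mathcal B$ be the set of points that are not good. It satisfies condition (i) of Lemma 15. Let $\mathcal F$ be the set of $(X,k)$ for which at least one of the following occurs:

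- $\sup_{0\le a\le8}|\lambda N^{(y,n)}(a/\lambda)-a|>\eta$ for some $y\in\mathcal N_{RT}(\Lambda(X))$ and $(k-1)T\le n<kT$;
- $\mathcal C(x,kT-\ell)$ fails for some $x\in\Lambda(X)$;
- $k=0$ and $u_0(x)\notin I_0$ for some $x\in\Lambda(X)$.

Apart from the finitely many points $(X,0)$ whose block contains an exceptional site of (P3), Kolmogorov's inequality and Lemma 16 give
$$\mathbb P[(X,k)\in\mathcal F]\le T(2RT+\ell)^d\,\frac{8\lambda}{\eta^2}+\ell^d\,\frac{2r_0\rho^\ell}{\lambda}+\ell^d\lambda.$$
The right-hand side tends to zero with $\lambda$. Points on different levels, or at distance more than $2R'+1$, use disjoint sets of independent variables. Any finite set of points contains a fixed fraction of points that are pairwise separated in this way. Hence, for given $\varepsilon$, condition (iii) holds for all small $\lambda$. The constant $C_0\ge1$ depends only on $\varepsilon$ and the number of exceptional sites, and it equals $1$ if there are none.

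*Parents.* We verify condition (ii). Let $(X,k)\notin\mathcal F$ and fix $i$. Suppose that all points $(X',k-1)$ with $\|X'-X\|_\infty\le R'$ and $\theta_i\cdot(X'-X)\ge\tau_i$ are good. We must show that $(X,k)$ is good. To simplify the notation, take $X=0$ and count time from $(k-1)T$.

Let $v$ denote $u^{[t]}$, or either of the two processes if $k\ge1$. Put $h=\ell(\tau_i+\|\theta_i\|_1)$. By assumption, $v_0\in I_0$ on $H(\theta_i,h)\cap\mathcal N_{RT}(\Lambda(0))$. Consider the cone
$$\{(y,n):0\le n\le T,\ y\in\mathcal N_{R(T-n)}(\Lambda(0))\}.$$
Outside the cone, redefine $v_0$ as $z_0$ and, recursively, $v_{n+1}$ as $\Phi v_n$. By (5) and the definition of $\mathcal F$, the result is an $\eta$-orbit. Lemma 9(a) shows that $v_n(y)\in I_n$ at every point of the cone with $\theta_i\cdot y\ge h+s_in+C_*$.

This includes all points of the cone with $n\ge T-\ell$, since at these
$$h+s_in+C_*\le\ell\big(-C_3+\|\theta_i\|_1+|s_i|+C_*\big)\le-(R+1)\ell\|\theta_i\|_1\le\theta_i\cdot y.$$
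In particular $v_T\in I_0$ on $\Lambda(0)$. If $k\ge1$, Lemma 16 applies to the last $\ell$ steps and shows that the two processes agree on $\Lambda(0)$ at the end. If $k=0$, the requirement on the initial state of $u$ holds by the definition of $\mathcal F$. So $(X,k)$ is good.

*Agreement.* Fix $\delta\in(0,1)$, and let $\lambda$ be small enough for Lemma 15 to apply. Suppose that $u_n(x)\ne u_n^{[t]}(x)$ and $k=\lfloor n/T\rfloor\ge1$. By (18), every disagreement is preceded by a disagreement within distance $R$ one step earlier. Tracing these back gives a descending path in $\mathcal B$ through the levels $k,\dots,1$. There are at most $(2R'+1)^d$ choices for its first point. Hence, for all $n\ge0$ and uniformly in $x$ and $t\le0$,
$$\mathbb P\big[u_n(x)\ne u_n^{[t]}(x)\big]\le(2R'+1)^dC_0\,\delta^{\lfloor n/T\rfloor}.\tag{19}$$

*Conclusion.* Take $u=u^{[0]}$ in (19) and shift time. For $t'\le t\le n$ with $t,t'\in q\mathbb Z$, we get
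$$\mathbb P\big[u_n^{[t]}(x)\ne u_n^{[t']}(x)\big]\le(2R'+1)^d\,\delta^{\lfloor(n-t)/T\rfloor}.\tag{20}$$
By the Borel–Cantelli lemma, $u_n^{[t]}(x)$ is almost surely eventually constant as $t\to-\infty$. Call the limit $\lambda\xi_n^*(x)$. Then $\xi^*$ solves (2), and it has the measurability and shift properties stated in (P1). Letting $t\to-\infty$ in (19) gives (P3).

The bound (20) also holds with $\lambda\xi_n^*$ in place of $u_n^{[t']}$. The restrictions of $u_n^{[t]}$ to sets at distance more than $2R(n-t)$ are independent. Choosing $n-t$ proportional to $\operatorname{dist}(S,S')$ gives (P2).

Finally, Lemma 15 for paths of one point gives $\mathbb P[\lambda\xi_0^*(0)\notin I_0]\le\delta$. The definition of $\xi^*$ involves neither $r_0$ nor $\delta$, and both can be taken arbitrarily small if $\lambda$ is small. So $\lambda\xi_0^*(0)\to z_0$ in probability as $\lambda\to0$. By (18) and the law of large numbers, $\lambda\xi_n^*(0)\to z_n$ in probability for $0\le n<q$, and hence for all $n$. By (5), $\xi_n^*(0)$ is dominated by a Poisson variable with mean $8/\lambda$, so the convergence holds in $L^1$. $\square$

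PROOF OF COROLLARY 4. (a) Convergence along residue classes follows from (P1) and (P3). By (P1), for small $\lambda$ the means $\mathbb E\xi_j^*(0)$, $0\le j<q$, are positive and distinct. By (P2) each $\nu_j$ is ergodic under spatial shifts, so it gives no mass to the empty configuration. For any finite $S$, the extinction probability is at most
$$\lim_{k\to\infty}\mathbb P[\xi_{kq}=0\text{ on }S]=\nu_0(\xi=0\text{ on }S).$$
This tends to $0$ as $S\uparrow\mathbb Z^d$.

(b) One step of the dynamics maps $\nu_j$ to $\nu_{j+1}$, so $\bar\nu$ is invariant. Let $A$ be an invariant set of the stationary chain with law $\bar\nu$. Then $\mathbb 1_A(\xi_n^*)$ almost surely does not depend on $n$. It is thus invariant under the time shift of the Poisson processes by $q$, and hence almost surely constant. So $\bar\nu(A)\in\{0,1\}$, and $\bar\nu$ is extremal.

By (P2) and the Poisson domination above, $\operatorname{Cov}_{\nu_j}(\xi(0),\xi(x))\to0$ as $|x|\to\infty$ for each $j$. The covariance under $\bar\nu$ therefore tends to the variance of $\mathbb E\xi_j^*(0)$ for a uniformly chosen $j\in\{0,\dots,q-1\}$, which is positive. $\square$

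## REFERENCES

[1] BENNETT, C. H., GRINSTEIN, G., HE, Y., JAYAPRAKASH, C. and MUKAMEL, D. (1990). Stability of temporally periodic states of classical many-body systems. *Phys. Rev. A* **41** 1932–1935.

[2] BERMAN, P. and SIMON, J. (1988). Investigations of fault-tolerant networks of computers. In *Proc. 20th ACM Symposium on Theory of Computing* 66–77.

[3] BIRKNER, M., CALLEGARO, A. and ČERNÝ, J. (2026). Linear spreading speed in non-monotone population models. arXiv:2607.08914.

[4] BIRKNER, M., CALLEGARO, A., ČERNÝ, J., GANTERT, N. and OSWALD, P. (2024). Survival and complete convergence for a branching annihilating random walk. *Ann. Appl. Probab.* **34**. arXiv:2304.09127.

[5] BIRKNER, M., ČERNÝ, J. and DEPPERSCHMIDT, A. (2016). Random walks in dynamic random environments and ancestry under local population regulation. *Electron. J. Probab.* **21**.

[6] BIRKNER, M. and DEPPERSCHMIDT, A. (2007). Survival and complete convergence for a spatial branching system with local regulation. *Ann. Appl. Probab.* **17** 1777–1807.

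[7] BOURGEOIS, A., LEBLANC, V. and LUTSCHER, F. (2018). Spreading phenomena in integrodifference equations with nonmonotone growth functions. *SIAM J. Appl. Math.* **78** 2950–2972.

[8] CHEN, R. and SHEPP, L. A. (1983). On the sum of symmetric random variables. *Amer. Statist.* **37** 237.

[9] CHURCH, K., CONSTANTINEAU, K. and LESSARD, J.-P. (2025). Spatially inhomogeneous two-cycles in an integrodifference equation. arXiv:2510.21134.

[10] DIAKONOVA, M. and MACKAY, R. S. (2011). Mathematical examples of space-time phases. *Internat. J. Bifur. Chaos* **21**.

[11] FANG, J. and ZHAO, X.-Q. (2015). Bistable traveling waves for monotone semiflows with applications. *J. Eur. Math. Soc.* **17** 2243–2288.

[12] FIFE, P. C. and MCLEOD, J. B. (1977). The approach of solutions of nonlinear diffusion equations to travelling front solutions. *Arch. Rational Mech. Anal.* **65** 335–361.

[13] GÁCS, P. (2021). A new version of Toom's proof. arXiv:2105.05968.

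[14] GIELIS, G. and MACKAY, R. S. (2000). Coupled map lattices with phase transition. *Nonlinearity* **13** 867–888.

[15] GRACZYK, J. and ŚWIĄTEK, G. (1997). Generic hyperbolicity in the logistic family. *Ann. of Math.* **146** 1–52.

[16] LYUBICH, M. (1997). Dynamics of quadratic polynomials, I–II. *Acta Math.* **178** 185–297.

[17] MACHADO, F., ZHUANG, Q., YAO, N. Y. and ZALETEL, M. P. (2023). Absolutely stable time crystals at finite temperature. *Phys. Rev. Lett.* **131** 180402.

[18] MAILLARD, P. and PENINGTON, S. (2024). Branching random walk with non-local competition. *J. London Math. Soc.* **109**. arXiv:2209.14653.

[19] NOBLE, A. E., MACHTA, J. and HASTINGS, A. (2015). Emergent long-range synchronization of oscillating ecological populations without external forcing described by Ising universality. *Nature Commun.* **6** 6664.

[20] TOOM, A. L. (1980). Stable and attractive trajectories in multicomponent systems. In *Multicomponent Random Systems* (R. L. Dobrushin and Ya. G. Sinai, eds.) 549–575. Dekker, New York.
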